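\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}

\title{Non-displaceable Lagrangian links via symplectic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the product of two spheres of areas $A$ and $2a$. Let $K\subset M$ be the product of a circle enclosing area $B$ with an equator, where $a<B\le A/2$. We show that if $M$ contains $n\ge2$ disjoint Hamiltonian images of $K$, then $nB<A+(n-2)a/2$. The case $n=3$ gives a short proof of the theorem of Mak and Smith on non-displaceable links, for a larger range of $a$. The proof uses no orbifolds and no virtual techniques.
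\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and results}

A subset of a symplectic manifold is \emph{displaceable} if some Hamiltonian diffeomorphism moves it off itself. For circles in a surface, displaceability is a matter of area. Write $S^2_A$ for the sphere of area $A$, and take disjoint circles $L_0,L_1\subset S^2_{2B+C}$ which cut it into two discs of area $B$ and an annulus of area $C$. Either circle can be displaced on its own. But if $C<B$ there is no room for a third disc of area $B$, so every Hamiltonian image of either circle meets $L_0\cup L_1$.

This obstruction can disappear on taking a product. A construction of Polterovich displaces $(L_0\cup L_1)\times S^1$ in $S^2_{2B+C}\times T^*S^1$; see \cite[Example 6.3.C]{Pol} and \cite[Section 1.3]{MakSmith}. It therefore also displaces the product of $L_0\cup L_1$ with the equator $S^1_{eq}$ of a large sphere. Mak and Smith discovered that the obstruction survives when the second sphere is small.

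\begin{thm}[Mak--Smith \cite{MakSmith}]\label{t:MS}
In $M=S^2_{2B+C}\times S^2_{2a}$, put $\cL_i=L_i\times S^1_{eq}$ and $\cL=\cL_0\sqcup\cL_1$. If $0<a<B-C$, then $\phi(\cL_i)\cap\cL\neq\emptyset$ for $i=0,1$ and every $\phi\in\Ham(M)$. In particular $\cL$ is non-displaceable.
\end{thm}

Their proof computes a bulk-deformed superpotential in the orbifold $\Sym^2(M)$. Polterovich and Shelukhin \cite{PS} used the same theory to bound the number of disjoint Hamiltonian images of $\cL_0$. A version without orbifolds was later developed for links in surfaces \cite{CGHMSS}, but we know of no other route to Theorem \ref{t:MS}. Here we deduce it from a count of areas in the base of a fibration, much like the count on $S^2$ above.

From now on $M=S^2_A\times S^2_{2a}$, with symplectic form $\omega$. We put $K=L\times S^1_{eq}$, where $L$ is a circle of latitude bounding discs of areas $B$ and $B'=A-B$.

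\begin{thm}\label{t:main}
Suppose $0<a<B\le B'$. If $M$ contains $n\ge2$ pairwise disjoint Hamiltonian images of $K$, then
\[
nB<A+(n-2)\frac a2 .
\]
\end{thm}

\begin{cor}\label{c:main}
The conclusion of Theorem \ref{t:MS} holds whenever $0<a<B$ and $a\le 2(B-C)$. In particular it holds when $0<a<B-C$.
\end{cor}

\begin{proof}
Take $A=2B+C$. Each $L_i$ bounds a disc of area $B$, so each $\cL_i$ is a Hamiltonian image of $K$. If $\phi(\cL_i)$ missed $\cL$, we would have three disjoint images of $K$. Theorem \ref{t:main} would then give $3B<2B+C+a/2$, that is, $a>2(B-C)$.
\end{proof}

\begin{rmk}
The proof has two inputs: the spectral invariants of the two-sphere, and the standard theory of punctured holomorphic spheres in dimension four. They are stated in Sections \ref{ss:EP} and \ref{ss:curves}. No curves are counted, so no gluing theorems or orientations of moduli spaces are needed. On the other hand, the method is four-dimensional, and it does not recover the statement of \cite{MakSmith} about Hamiltonian diffeomorphisms of $\Sym^2(M)$.
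\end{rmk}

\subsection{Idea of proof}

The torus $K$ bounds two circles of hemispheres of area $a$. Suppose that these are holomorphic. Since $a<B$, positivity of intersections shows that every holomorphic curve of positive Maslov index has area at least $a$. That bound in turn prevents the hemispheres from breaking when the almost complex structure is deformed. So they persist for every generic structure, although $K$ is not monotone (Section \ref{s:planes}).

Given disjoint images $K_1,\dots,K_n$ of $K$, we can therefore find hemispheres for all of them at once. They assemble into fibres of a symplectic fibration $\pi\colon M\to S^2$ under which the $K_i$ project to disjoint circles (Section \ref{s:end}).

To a disc $D$ in the base we assign the number
\[
w(D)=\frac{\vol(\pi^{-1}D)}{2a}+\rho(\text{holonomy around }\partial D),
\]
where $\rho$ is the Entov--Polterovich quasimorphism of the fibre. It behaves like an area, except that it is additive only up to the defect of $\rho$, which is at most $a/2$ (Section \ref{s:qm}). The circles $\pi(K_i)$ bound disjoint discs with $w=B$, and Theorem \ref{t:main} follows.

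\begin{rmk}
Fibering a torus by means of holomorphic planes, and straightening the ends of those planes, is due to Ivrii and to Dimitroglou Rizell, Goodman and Ivrii \cite{DGI}. It was extended to several tori in \cite{CD,HK1}. The closest work to Section \ref{s:end} is that of Hind and Kerman \cite{HK2}, who project two or three non-monotone product tori to disjoint circles when the tori lie in a suitable polydisc. Deformations of planes were used in \cite{Hind,Cote}, and the area bound of Section \ref{s:planes} is an elementary counterpart of the invariance of the least area of an essential disc \cite{STV}. The link between positivity of a fibration and its holonomy comes from Polterovich \cite{Pol} and Entov \cite{Entov}. What we add is the persistence argument of Proposition \ref{p:persist} and the use of $w$.
\end{rmk}

\subsection{The range of $a$}

Hind and Kerman \cite{HK2} displace one component of the link from the whole link when $a>3(B-C)$, and ask what happens between this threshold and $B-C$. For $a<B$, Corollary \ref{c:main} settles the first half of that interval. For general $n$, Theorem \ref{t:main} replaces the term $(n-2)a$ in the packing bound of \cite{PS} by $(n-2)a/2$.

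The hypothesis $a<B$ cannot be dropped: Brendel and Kim \cite{BK} find infinitely many disjoint images of $K$ for generic $B<a<A/2$. (A remark in \cite{HK2} quotes these packings in the wider range $a>B-C$. However, the tori in question have $a>B$, and \cite{BK} notes that the packing number is finite when $a<B$.)

\section{Quasimorphisms and symplectic fibrations}\label{s:qm}

\subsection{The Entov--Polterovich quasimorphism}\label{ss:EP}

Let $\omega_F$ be the area form of $S^2_{2a}$. For $H\colon[0,1]\times S^2_{2a}\to\R$, let $\phi_H$ be the time-one map of the vector field given by $\iota_{X_t}\omega_F=dH_t$, and let $\langle H\rangle$ be the mean value of $H$. We use the following results from \cite{EP}.

The spectral invariants $c_+$ and $c_-$ of the fundamental class and the point class are conjugation-invariant functions on the universal cover of $\Ham(S^2_{2a})$. Poincar\'e duality gives $c_-(f)=-c_+(f^{-1})$. The quantum square of the point is the fundamental class shifted by the area $2a$, so the triangle inequality gives
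\begin{equation}\label{e:triangle}
\begin{aligned}
c_+(fg)&\le\min\{\,c_+(f)+c_+(g),\ \ c_-(f)+c_-(g)+2a\,\},\\
c_-(fg)&\le\min\{\,c_+(f)+c_-(g),\ \ c_-(f)+c_+(g)\,\}.
\end{aligned}
\end{equation}
The limit $\rho(f)=\lim_{k\to\infty} c_+(f^k)/k$ is a homogeneous quasimorphism, and it descends to $\Ham(S^2_{2a})$. The quantity $\zeta(H)=\rho(\phi_H)+\langle H\rangle$ vanishes if $H$ is supported in a displaceable open set, and it satisfies
\begin{equation}\label{e:lip}
\int_0^1\min(H_t-G_t)\,dt\ \le\ \zeta(H)-\zeta(G)\ \le\ \int_0^1\max(H_t-G_t)\,dt.
\end{equation}

\begin{lem}\label{l:rho}
\begin{enumerate}
\item If each $H_t$ takes a constant value $h(t)$ on $S^1_{eq}$, then $\zeta(H)=\int_0^1h\,dt$.
\item For all $f$ and $g$, we have $|\rho(fg)-\rho(f)-\rho(g)|\le a/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{e:lip} we may assume that $h=0$, and then that $H$ vanishes near the equator. Now $H$ is a sum of two Hamiltonians with disjoint displaceable supports. Their flows commute, and a homogeneous quasimorphism is additive on commuting elements. So $\zeta(H)=0$.

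(2) Put $r=(c_++c_-)/2$. This function is conjugation-invariant, and $r(f^{-1})=-r(f)$. Averaging the two bounds in each line of \eqref{e:triangle} gives $c_+(fg)\le r(f)+r(g)+a$ and $c_-(fg)\le r(f)+r(g)$. Hence $r(fg)\le r(f)+r(g)+a/2$, and on passing to inverses
\[
|r(fg)-r(f)-r(g)|\le a/2.
\]
It follows that $|r|\le a/2$ on a commutator, and that $|r|\le ka$ on a product of $k$ commutators. Taking $g=f^{-1}$ in \eqref{e:triangle} shows that $c_+-c_-$ is bounded, so $\rho$ is also the homogenisation of $r$.

Suppose $fgh=1$, and let $d=2k+1$. The $\Z/d$-cover of a pair of pants with boundary monodromies $1,1,-2$ has three boundary circles and genus $k$. So a product of conjugates of $f^d$, $g^d$ and $h^d$ is a product of $k$ commutators. Therefore $|r(f^d)+r(g^d)+r(h^d)|\le(k+1)a$. Divide by $d$ and let $k\to\infty$.
\end{proof}

\begin{rmk}
Part (1) is well known. For earlier bounds on the defect see \cite{EPZ,KS} and \cite[Remark 1.7]{HKKR}; the bound $a$ recorded in the last of these would be enough for Theorem \ref{t:MS}. The covering trick goes back to Bavard \cite{Bavard}.
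\end{rmk}

\subsection{Measuring discs in the base}

Let $\pi\colon M\to S^2$ be a smooth fibration whose fibres are symplectic spheres of area $2a$. Orient the base so that the product orientation is that of $\omega^2$. The $\omega$-orthogonals to the fibres form a connection. For a closed disc $D\subset S^2$ with piecewise smooth boundary, the holonomy $f_D$ around $\partial D$ is an element of $\Ham(S^2_{2a})$, defined up to conjugacy. Set
\[
w(D)=\frac{1}{2a}\int_{\pi^{-1}(D)}\frac{\omega^2}{2}+\rho(f_D).
\]

Choose any trivialisation $\pi^{-1}(D)=D\times S^2_{2a}$ which is symplectic on the fibres. The form $\omega-\omega_F$ is closed and vanishes on the fibres. Since $H^1(S^2)=0$, it equals $d\Theta$ for a $1$-form $\Theta$ which vanishes on the fibres. Parametrise $\partial D$ by $t\in[0,1]$, and write $\Theta=H_t\,dt$ over $\partial D$. Then $f_D=\phi_H$, and by Stokes' theorem $\pi^{-1}(D)$ has volume $2a\langle H\rangle$. Thus
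\begin{equation}\label{e:w}
w(D)=\zeta(H).
\end{equation}

\begin{lem}\label{l:w}
Let $D,D_1,\dots,D_n$ be closed discs in $S^2$ with smooth boundary.
\begin{enumerate}
\item If $D$ lies in the interior of a disc $D'$, then $w(D)<w(D')$.
\item If $D_1,\dots,D_n$ are pairwise disjoint and $n\ge2$, then $\sum_i w(D_i)<A+(n-2)a/2$.
\item Let $T$ be a Lagrangian torus which is a circle bundle over $\partial D$, and which cuts $\pi^{-1}(\partial D)$ into two bundles of discs of area $a$. Then $\pi$ has a section over $D$ with boundary on $T$, Maslov index $2$ and area $w(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose first that $\partial D'$ is smooth. Choose polar coordinates $(s,t)$ on $D'$ with $D=\{s\le1/2\}$, and trivialise by parallel transport along the rays. The $ds$-component of $\Theta$ is then constant on each fibre, so after subtracting an exact form we have $\Theta=H^s_t\,dt$. Now
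\[
\omega^2=2\,\partial_sH\;ds\wedge dt\wedge\omega_F ,
\]
so $\partial_sH>0$ for $s>0$. The claim follows from \eqref{e:lip} and \eqref{e:w}. If $\partial D'$ has corners, round them off from the inside. By \eqref{e:lip} and \eqref{e:w}, in a fixed trivialisation, this changes $w(D')$ as little as we please. Comparing with an intermediate smooth disc keeps the inequality strict.

(2) Cut $S^2$ along $n$ arcs joining two points, so that each $D_i$ lies in the interior of one of the resulting bigons $D_i'$. The holonomies $f_{D'_i}$, based at a common vertex and taken in cyclic order, have product $1$. So $\sum_i\rho(f_{D'_i})\le(n-2)a/2$ by Lemma \ref{l:rho}(2). The volumes over the $D_i'$ add up to $2aA$. Now apply (1).

(3) By the theorems of Smale and Moser, the area-preserving diffeomorphisms of $S^2$ which preserve a hemisphere form a connected group. So over $\partial D$ there is a trivialisation in which $T=\partial D\times S^1_{eq}$. The loop of rotations about the poles generates $\pi_1\Ham(S^2)$, so after composing with this loop if necessary, the trivialisation extends over $D$. Since $T$ is Lagrangian, each $H_t$ is constant on $S^1_{eq}$. For $x\in S^1_{eq}$, the section $D\times\{x\}$ has area $\int_0^1H_t(x)\,dt$, which is $w(D)$ by Lemma \ref{l:rho}(1). Its Maslov index is the sum of $2$ from the base and $0$ from the fibre.
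\end{proof}

\section{Persistence of holomorphic planes}\label{s:planes}

From now on we assume $0<a<B\le B'$.

\subsection{Punctured spheres}\label{ss:curves}

Use action-angle coordinates with $p_1\in[-B,B']$, $p_2\in[-a,a]$ and $q_1,q_2\in\R/\Z$, so that $\omega=dp_1\wedge dq_1+dp_2\wedge dq_2$ and $K=\{p=0\}$. The spheres $F_-=\{p_1=-B\}$ and $F_+=\{p_1=B'\}$ are disjoint from $K$, and both lie in the class $F=[pt\times S^2_{2a}]\in H_2(M)$. Writing $\mu$ for the Maslov class, we have
\begin{equation}\label{e:area}
\omega(v)-\frac a2\,\mu(v)=(B-a)\,v\cdot F_-+(B'-a)\,v\cdot F_+\qquad\text{for all }v\in H_2(M,K).
\end{equation}
Indeed, $H_2(M,K)$ is generated by the four obvious Maslov $2$ discs, of areas $a,a,B,B'$, and \eqref{e:area} holds for each.

Fix a small neighbourhood $U=\{|p|\le\varepsilon\}$ of $K$. A compatible almost complex structure $J$ on $M\setminus K$ is \emph{adapted} if
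\begin{equation}\label{e:J}
J\partial_{p_j}=|p|^{-1}\partial_{q_j}\qquad\text{on }U\setminus K,\quad j=1,2.
\end{equation}
This makes $U\setminus K$ a negative cylindrical end over the unit cotangent bundle of the flat torus. For each non-zero $m\in\Z^2$ there is a Morse--Bott circle of closed Reeb orbits. Along them $p$ is a positive multiple of $m$, and $q$ traverses a geodesic in the class $m$. We write $\gamma^\pm_\theta$ for the orbit with $m=(0,\pm1)$ and $q_1=\theta$.

A \emph{curve} is a non-constant finite-energy $J$-holomorphic sphere with finitely many punctures, possibly none. It is a \emph{plane} if it has one puncture. A curve $v$ defines a class in $H_2(M,K)$, with positive area and even Maslov index. With its asymptotic orbits free to move, it has Fredholm index
\[
\ind(v)=\mu(v)-\chi(v),
\]
where $\chi(v)$ is the Euler characteristic of the punctured domain \cite[Section 3]{DGI}. All of this applies equally to a disjoint union of Hamiltonian images of $K$, using the transported coordinates near each. We need four standard facts.

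\begin{itemize}
\item[(F1)] \emph{Positivity of intersections} \cite[Appendix E]{MSbook}. Every curve is a branched cover of a simple one. Curves with different images meet in isolated points of positive multiplicity. A simple curve which is a $C^\infty_{loc}$-limit of embedded holomorphic curves is embedded.

\item[(F2)] \emph{Generic transversality} \cite{MSbook,Dragnev,WendlSFT}. Call $J$ \emph{regular} if all its simple curves are Fredholm regular. Regular structures form a residual set. Any two adapted structures are joined by an adapted path $J_t$ such that, for each $t\in(0,1)$, at most one simple $J_t$-curve fails to be regular. A regular simple curve has non-negative index and persists under small changes of $J$.

\item[(F3)] \emph{Automatic transversality} \cite[Theorem 1]{Wendl}. An embedded plane of Maslov index $2$ is regular. It is also regular for the index $0$ problem in which its asymptotic orbit is fixed.

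\item[(F4)] \emph{Compactness} \cite{BEHWZ}. Let $J_k$ converge to $J$, either smoothly or by stretching the neck along further tori. A sequence of $J_k$-planes of bounded area has a subsequence converging to a stable holomorphic building. The non-constant components of its top level are $J$-curves, and they carry all the area and Maslov index. The other levels lie in $T^*T^2$ or in the symplectisation of its unit sphere bundle.
\end{itemize}

The Sard--Smale argument behind (F2) applies because, by Stokes' theorem, no curve is contained in $U$. For the statement about paths, one applies it to pairs of simple curves with different images. The derivative in $t$ then spans the direct sum of the two cokernels, so one of the cokernels is zero.

\begin{lem}\label{l:limit}
In the setting of \textup{(F4)}, let $u_k$ be embedded planes of Maslov index $2$ and area $a$, asymptotic to orbits $\gamma^\pm_{\theta_k}$ of one torus. Then one of the following holds.
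\begin{enumerate}
\item A subsequence converges to an embedded $J$-plane.
\item There is a simple $J$-curve $v$ with $\mu(v)\ge2$ and $\omega(v)<a$. If no simple $J$-curve has negative index, then $v$ can be taken to be an embedded plane with $\mu(v)=2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_1,\dots,v_l$ be the non-constant top-level curves of a limit building, and let $d_j$ be the number of nodal points on $v_j$. The domain of $u_k$ is a plane, cut along circles into one piece for each component of the building. A non-constant component in a lower level gives a piece with $\chi\le0$, because no closed geodesic is contractible. So does a constant component, by stability. Hence
\begin{equation}\label{e:euler}
\sum_j\big(\chi(v_j)-d_j\big)\ge1.
\end{equation}
Note that a component with $\mu=2$ is simple, because all Maslov indices are even. If it has no nodal points, it is then embedded by (F1).

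Suppose $l=1$. Then $v_1$ has the same non-zero boundary class as $u_k$. By \eqref{e:euler} it is a plane without nodal points, and all the other pieces are cylinders. The orbits of $v_1$ and $u_k$ have equal period, so these cylinders are trivial. This is case (1).

Suppose $l>1$. Every $v_j$ has area less than $a$, and some $v_j$ has positive Maslov index. The simple curve which it covers is as in (2). Now assume that no simple curve has negative index. By the Riemann--Hurwitz formula, no $v_j$ has negative index either, while \eqref{e:euler} gives
\[
\sum_j\ind(v_j)=2-\sum_j\chi(v_j)\le1.
\]
The first Chern class of $M$ is even, so a closed sphere has index $2\bmod 4$ and cannot occur. By \eqref{e:euler}, some $v_j$ is therefore a plane without nodal points. Its index $\mu(v_j)-1$ is odd, hence equal to $1$. So $\mu(v_j)=2$, and $v_j$ is embedded.
\end{proof}

\subsection{An area inequality}

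The \emph{standard hemispheres} are the planes $\{p_1=0,\ q_1=\theta,\ \pm p_2>0\}$.

\begin{defn}
A \emph{system of hemispheres} for an adapted $J$ consists of two smooth families of embedded $J$-planes $u^+_\theta$ and $u^-_\theta$, for $\theta\in\R/\Z$. We require that $u^\pm_\theta$ is asymptotic to $\gamma^\pm_\theta$, and is homotopic to the corresponding standard hemisphere through maps to $M\setminus K$ with this asymptotic orbit.
\end{defn}

These planes have Maslov index $2$ and area $a$. Fix $\theta$ and a small $\delta>0$, and cut off $u^+_\theta$ and $u^-_\theta$ where they reach the $3$-torus $\{|p|=\delta\}$. Inside this $3$-torus, join the two boundary circles by a small perturbation of one of the annuli
\[
Z_\pm=\{|p|=\delta,\ \pm p_1\ge0,\ q_1=\theta\}.
\]
This gives two spheres $\Sigma_\pm\subset M\setminus K$. For the standard hemispheres, $\Sigma_\pm$ slides along the meridian $q_1=\theta$ to $F_\pm$ without meeting $K$. So for every system of hemispheres
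\begin{equation}\label{e:class}
[\Sigma_\pm]=[F_\pm]\in H_2(M\setminus K).
\end{equation}

\begin{lem}\label{l:positive}
Suppose $J$ has a system of hemispheres. If $v$ is a $J$-curve with no end on a cover of $\gamma^+_\theta$ or $\gamma^-_\theta$, then
\begin{equation}\label{e:int}
v\cdot F_\pm=v\cdot u^+_\theta+v\cdot u^-_\theta+\sum\max(\pm m_1,0),
\end{equation}
where the sum is over the classes $(m_1,m_2)$ of the ends of $v$. Consequently, every $J$-curve satisfies $\omega(v)\ge\frac a2\mu(v)$.
\end{lem}

\begin{proof}
By \eqref{e:class} we may compute $v\cdot\Sigma_\pm$ instead. For small $\delta$, all intersections of $v$ with the two planes lie outside $\{|p|\le\delta\}$, and $v$ meets $\{|p|=\delta\}$ in loops close to its asymptotic orbits. These orbits avoid $\partial Z_\pm$. One in the class $(m_1,m_2)$ crosses $Z_\pm$ exactly $\max(\pm m_1,0)$ times, with a sign that is the same for all crossings and all orbits. To see that the sign is positive, test it on the plane $\{p_2=q_2=0,\ \pm p_1>0\}$, which misses the standard hemispheres and meets $F_\pm$ once positively. This proves \eqref{e:int}.

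For any curve $v$, all but finitely many $\theta$ satisfy the hypothesis. So $v\cdot F_\pm\ge0$ by (F1), and the inequality follows from \eqref{e:area} since $B,B'>a$.
\end{proof}

\subsection{Deforming the almost complex structure}

\begin{prop}\label{p:persist}
Every regular adapted $J$ on $M\setminus K$ has a system of hemispheres.
\end{prop}

\begin{proof}
The structure \eqref{e:J} preserves the splitting of $TM$ into its two factors. Extend it to an adapted $J_0$ with the same property. The standard hemispheres are then a system for $J_0$. Join $J_0$ to $J_1=J$ by a path as in (F2).

Let $\cM$ be the space of pairs $(t,u)$, where $u$ is an unparametrised embedded $J_t$-plane of Maslov index $2$ asymptotic to some $\gamma^\pm_\theta$. By (F3), the map
\[
\cM\to[0,1]\times\R/\Z\times\{\pm\},\qquad (t,u)\mapsto(t,\theta,\pm)
\]
is a local diffeomorphism. The standard hemispheres form a section over $t=0$. Let $t_0>0$ be the supremum of the times up to which this section extends. It suffices to show that the image of the section over $[0,t_0)$ has compact closure in $\cM$. For then the section extends over $t_0$, and beyond it unless $t_0=1$.

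Suppose not. Then Lemma \ref{l:limit} gives a simple $J_{t_0}$-curve $v$ with $\mu(v)\ge2$ and $\omega(v)<a$. We claim that $v$ can be chosen regular. If no simple $J_{t_0}$-curve has negative index, we take $v$ to be an embedded plane of Maslov index $2$ and apply (F3). If some simple curve has negative index, then $t_0<1$, and by (F2) this is the only simple $J_{t_0}$-curve which is not regular. It differs from $v$, because $\ind(v)\ge\mu(v)-2\ge0$. This proves the claim.

Thus $v$ persists to a $J_t$-curve for some $t<t_0$. But $J_t$ has a system of hemispheres, so $\omega(v)<a\le\frac a2\mu(v)$ contradicts Lemma \ref{l:positive}.
\end{proof}

\section{Concluding the proof}\label{s:end}

Let $K_i=\phi_i(K)$, for $i=1,\dots,n$, be pairwise disjoint, where $\phi_i\in\Ham(M)$. Shrink $U$ so that the sets $U_i=\phi_i(U)$ are disjoint, and use $\phi_i$ to transport the constructions of Section \ref{s:planes} to $K_i$. Put $W=M\setminus\bigcup_iK_i$.

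\begin{lem}\label{l:common}
There is an adapted $J$ on $W$ such that each $K_i$ has a system of hemispheres consisting of $J$-planes in $W$.
\end{lem}

\begin{proof}
Fix a smooth positive function $\beta$ on $[0,\infty)$, constant near $0$, with $\beta(x)=x$ for $x\ge\varepsilon$. Given an adapted $J$ on $W$ and $N\in\mathbb N$, define $J_{i,N}$ on $M\setminus K_i$ by replacing $|p|$ with $e^{-N}\beta(e^N|p|)$ in \eqref{e:J} near each $K_j$ with $j\ne i$. This structure is adapted to $K_i$, and letting $N\to\infty$ stretches the neck along the other tori. All curves for these structures pass through $M\setminus\bigcup_jU_j$. So by (F2) and Baire's theorem we can choose $J$ there so that $J$ and all the $J_{i,N}$ are regular. By Proposition \ref{p:persist}, each $J_{i,N}$ has a system of hemispheres.

No $J$-plane has Maslov index $2$ and area less than $a$. Indeed, such a plane is asymptotic to some $K_i$ and stays away from the other tori. It is therefore $J_{i,N}$-holomorphic for large $N$, contrary to Lemma \ref{l:positive}. By Lemma \ref{l:limit}, every sequence of $J_{i,N}$-hemispheres with $N\to\infty$ has a subsequence converging to a $J$-plane. So for large $N$ these hemispheres all avoid a fixed neighbourhood of the other tori, and hence are $J$-holomorphic.
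\end{proof}

\begin{lem}\label{l:fibration}
There are a smooth fibration $\pi\colon M\to S^2$ by symplectic spheres in the class $F$, and disjoint circles $c_1,\dots,c_n\subset S^2$, with the following properties.
\begin{enumerate}
\item $K_i$ is a circle bundle over $c_i$, and it cuts $\pi^{-1}(c_i)$ into two bundles of discs of area $a$.
\item The two discs bounded by $c_i$ can be labelled $D_i^\pm$ so that the fibres over the interior of $D_i^\pm$ represent $[\phi_i(F_\pm)]\in H_2(M\setminus K_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that the hemispheres of Lemma \ref{l:common} are pairwise disjoint. Consider a single torus, and apply \eqref{e:int} to $v=u^\pm_{\theta'}$ with $\theta'\ne\theta$. The left side is zero, so $v$ misses $u^+_\theta$ and $u^-_\theta$. An intersection of $u^+_\theta$ with $u^-_\theta$ would persist when one of them is moved, so there is none. For two different tori, the associated spheres $\Sigma_+$ both represent $F$, and for small $\delta$ they can meet only along their holomorphic parts. Since $F\cdot F=0$, these parts are disjoint.

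The normal component of $\partial_\theta u^\pm_\theta$ solves a linear Cauchy--Riemann equation, and it is non-zero near the puncture. Any zero would be isolated and of positive index, so it would produce an intersection of $u^\pm_\theta$ with a nearby hemisphere. There are thus no zeros, and each family sweeps out an embedded hypersurface in $W$.

Next we straighten the ends, as in \cite[Proposition 5.16]{DGI}. Near $K_i$ put $s=\log|p_2|$. There each family consists of graphs
\[
p_1=e^s\eta_1(\theta,s,q_2),\qquad q_1=\theta+\eta_2(\theta,s,q_2).
\]
The functions $\eta_j$ and their first derivatives tend uniformly to $0$ as $s\to-\infty$, because the family is smooth in the exponentially weighted spaces which define the moduli space. Multiply the $\eta_j$ by $\kappa(s-s_0)$, where $\kappa$ is a cut-off function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $s_0\ll0$ the new functions are $C^1$-small on $\{s\le s_0\}$. So the graphs remain symplectic, and they still sweep out disjoint embedded hypersurfaces. The two modified planes with parameter $\theta$ now close up, along the circle $\{p=0,\ q_1=\theta\}$, to a smooth symplectic sphere in the class $F$. Each half still has area $a$. These spheres foliate disjoint closed hypersurfaces $Y_i\supset K_i$, with $Y_i=\{p_1=0\}$ near $K_i$.

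Choose a compatible almost complex structure on $M$ for which all these spheres are holomorphic. Since $2a<A$, the holomorphic spheres in the class $F$ are exactly the fibres of a smooth fibration $\pi\colon M\to S^2$. This theorem of Gromov and McDuff holds for every compatible structure \cite{Gromov,AM}. Hence $Y_i=\pi^{-1}(c_i)$ for disjoint embedded circles $c_i$, and (1) holds. Finally, a fibre close to $Y_i$ on the side $\pm p_1>0$ is homotopic in $M\setminus K_i$ to $\Sigma_\pm$. So (2) follows from \eqref{e:class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take the fibration of Lemma \ref{l:fibration}. By Lemma \ref{l:w}(3) there is a section $\sigma$ over $D_i^-$ with boundary on $K_i$, Maslov index $2$ and area $w(D_i^-)$. It meets the fibres over the interior of $D_i^-$ once, and misses those over the interior of $D_i^+$. By Lemma \ref{l:fibration}(2) and \eqref{e:area}, its area is $a+(B-a)$. The same argument applies to $D_i^+$, and we obtain
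\[
w(D_i^-)=B,\qquad w(D_i^+)=B'\ge B.
\]
Suppose that $c_j\subset D_i^-$ for some $j\neq i$. Then one of the discs $D_j^\pm$ lies in the interior of $D_i^-$, and Lemma \ref{l:w}(1) gives $B\le w(D_j^\pm)<w(D_i^-)=B$, which is absurd. So no $D_i^-$ contains another of the circles, and the discs $D_1^-,\dots,D_n^-$ are pairwise disjoint. By Lemma \ref{l:w}(2),
\[
nB=\sum_i w(D_i^-)<A+(n-2)\frac a2.\qedhere
\]
\end{proof}

\end{document}
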